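\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\checkmark}
\newcommand{\C}{\mathcal C}
\newcommand{\CA}{\mathcal C_A}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\ot}{\otimes}
\newcommand{\oA}{\otimes_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\ld}[1]{{}^\vee\!#1}
\newcommand{\trl}{\mathrm{tr}_{\mathrm L}}
\newcommand{\trr}{\mathrm{tr}_{\mathrm R}}
\newcommand{\Trl}{\mathrm{Tr}_{\mathrm L}}
\newcommand{\Trr}{\mathrm{Tr}_{\mathrm R}}

\begin{document}

\title{Boundary categories from induced modules}
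\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs and Schweigert showed that, under suitable conditions on an algebra $A$
in a tensor category $\C$, the category of $A$-modules inherits abelianness,
semisimplicity, a tensor product, dualities, sovereignty and sphericity from
$\C$. We give a short proof. The morphisms between induced modules are generated
by those of $\C$ and one further morphism, the product of $A$. Sovereignty
therefore has to be tested on one morphism only, and the outcome of the test is
the condition on the Frobenius--Schur indicator. No braiding or semisimplicity is
assumed.

For an algebra that is not special Frobenius, the statement about the tensor
product needs an exactness hypothesis that is absent from the original. We supply
the hypothesis and give a counterexample without it.
\end{abstract}

\maketitle

\section{Boundary conditions and module categories}

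In the categorical description of two-dimensional conformal field theory, a
chiral algebra is replaced by its tensor category $\C$ of representations, a full
theory by an algebra $A$ in $\C$, and a boundary condition by an $A$-module. In
order to fuse boundary conditions, conjugate them and assign an entropy to them,
one wants the module category $\CA$ to have a tensor product, duals and traces.
The main result of Fuchs and Schweigert \cite{FS} says which properties of $A$
allow these structures to pass from $\C$ to $\CA$. It is proved in section 5 of
their paper and tabulated in section 6. Our purpose is to prove it with much less
computation.

The tensor product of modules goes back to Pareigis \cite{Pa} for braided
categories; for central algebras see \cite{Sch,BN}. Duals of modules were
obtained by Brugui\`eres \cite{Br} and by Kirillov and Ostrik \cite{KO}. The
method of \cite{KO,FS} is to put an action on the dual object, write down
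evaluation and coevaluation morphisms over $A$, and verify that they are balanced
and linear and obey the duality axioms. Sovereignty then requires a comparison of
two dual actions on every module. The treatment of pivotality in
\cite[Appendix A.1]{HPT} relies on \cite{KO}. For later non-semisimple results,
some of them for algebras that are not separable, see \cite{LW,CMSY,SY}.

The closest predecessor of our approach is M\"uger's description \cite{Mu}, in
the semisimple braided case, of $\CA$ as the idempotent completion of the
category of induced modules; compare \cite{Ba} for separable algebras in general.
We adopt this idea. It makes the existence of duals formal. It does not by itself
give sovereignty, because induced modules have more morphisms than the objects
they come from. In \cite{Mu} the spherical structure is quoted from earlier work
or left to the reader.

Our main observation is that all the additional morphisms are generated by the
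product of $A$, read as a morphism $\mu$ from the induced module $A\ot A$ to the
tensor unit of $\CA$. This morphism is a character of a Frobenius algebra in
$\CA$, and a few lines suffice to compare its two transposes. Adjoining a
generator is a known way to present particular module categories, see e.g.\
\cite{ES}, but we have not found this proof of the general theorem in the
literature. We also construct the tensor product without bimodules, so that
commutativity is needed only for the unit.

Sections 2 to 4 fix the definitions and contain three elementary lemmas. The
proof occupies section 5, and its results are collected in Theorem \ref{main}.
Section 7 gives the counterexample mentioned in the abstract, and section 8 the
application to NIM-reps. No result of \cite{FS} is used. We take for granted only
the coherence theorem for tensor categories and tensor functors and the elementary
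properties of duals and traces recalled in section 3.

\section{Algebras and swaps}

As in \cite{FS}, `tensor category' means monoidal category. Throughout, $\C$ is a
strict abelian tensor category whose tensor product is additive in each variable.
Its unit is $I$ and its ground ring is $k=\End(I)$. Composition is written as
juxtaposition, and inside a tensor product of morphisms an object stands for its
identity morphism.

\begin{definition}
(i) A \emph{Frobenius algebra} is an algebra $(A,m,\eta)$ with a coalgebra
structure $(\Delta,\epsilon)$ such that
$(m\ot A)(A\ot\Delta)=\Delta m=(A\ot m)(\Delta\ot A)$. It is \emph{special} if
$m\Delta=\beta_A\,\id_A$ and $\epsilon\eta=\beta_I$ with invertible
$\beta_A,\beta_I\in k$.

(ii) An algebra $A$ is \emph{haploid} if $\Hom(I,A)\cong k$ as a $k$-bimodule.

(iii) A \emph{swap} for an algebra $A$ is a family of isomorphisms
$c_X\colon X\ot A\to A\ot X$, natural in $X$, with
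\begin{gather*}
 c_{X\ot Y}=(c_X\ot Y)(X\ot c_Y),\qquad c_X(X\ot\eta)=\eta\ot X,\\
 c_X(X\ot m)=(m\ot X)(A\ot c_X)(c_X\ot A).
\end{gather*}
An algebra with a swap is \emph{swap-commutative} if $m\,c_A=m$.
\end{definition}

\begin{remark}\label{basic}
1. Inserting the unit into the Frobenius axiom gives
\begin{equation}\label{frob}
 (m\ot A)(A\ot\Delta\eta)=\Delta=(A\ot m)(\Delta\eta\ot A).
\end{equation}

2. If $A$ is special and haploid, then $\eta$ is a basis of $\Hom(I,A)$, because
$\epsilon\eta$ is invertible.

3. A swap satisfies $c_I=\id_A$. Hence $\xi\ot A=A\ot\xi$ for all $\xi\in k$.

4. The notion of a swap is due to Brugui\`eres. In \cite{FS} a swap must also
commute with all endomorphisms of $A$. We shall not need this.
\end{remark}

The following lemma is the classical argument that left and right integrals of a
separable augmented algebra coincide. It involves no swap.

\begin{lemma}\label{char}
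Let $B$ be a special Frobenius algebra in any strict tensor category, and let
$\chi\colon B\to I$ satisfy $\chi m=\chi\ot\chi$ and $\chi\eta=\id_I$. Then
\[ (\chi\ot B)\Delta\eta=(B\ot\chi)\Delta\eta . \]
\end{lemma}

\begin{proof}
Call the two sides $s$ and $s'$. The two equalities in \eqref{frob} give
\[ m(s\ot B)=(\chi\ot B)\Delta=(\chi m\ot B)(B\ot\Delta\eta)=s\chi , \]
and in the same way $m(B\ot s')=s'\chi$. Hence
$s\,\chi s'=m(s\ot s')=s'\,\chi s$. But
$\chi s=\chi s'=\chi m\Delta\eta=\beta_B$ is invertible.
\end{proof}

\section{Dualities and retracts}

A right dual $X^\vee$ of $X$ comes with morphisms $b_X\colon I\to X\ot X^\vee$
and $d_X\colon X^\vee\ot X\to I$ obeying the two duality axioms. A left dual
$\ld X$ comes with $\tilde b_X\colon I\to\ld X\ot X$ and
$\tilde d_X\colon X\ot\ld X\to I$. By a \emph{word} we mean a product
$W=X_1\ot\dots\ot X_n$, $n\ge0$, together with its list of factors. We give it
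the right dual $W^\vee=X_n^\vee\ot\dots\ot X_1^\vee$, with nested duality
morphisms, and similarly a left dual. A morphism $f\colon W\to V$ between words
then has the \emph{transposes}
\begin{align*}
 f^\vee&=(d_V\ot W^\vee)(V^\vee\ot f\ot W^\vee)(V^\vee\ot b_W),\\
 \ld f&=(\ld W\ot\tilde d_V)(\ld W\ot f\ot\ld V)(\tilde b_W\ot\ld V).
\end{align*}
Both operations reverse composition and tensor products.

\begin{definition}
(i) A tensor category with a right and a left duality is \emph{autonomous}. It is
\emph{sovereign} if $\ld X=X^\vee$ for all objects and $\ld f=f^\vee$ for all
morphisms between words.

(ii) The \emph{traces} of $f\in\End(X)$ in a sovereign category are
\[ \trl f=d_X(X^\vee\ot f)\tilde b_X,\qquad \trr f=\tilde d_X(f\ot X^\vee)b_X . \]
The category is \emph{spherical} if $\trl=\trr$.

(iii) For a Frobenius algebra $A$ in a sovereign category, put
\[ \Phi=(\epsilon m\ot A^\vee)(A\ot b_A),\qquad
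   \tilde\Phi=(A^\vee\ot\epsilon m)(\tilde b_A\ot A). \]
We say that $A$ has \emph{Frobenius--Schur indicator} $\nu_A=1$ if
$\Phi=\tilde\Phi$.
\end{definition}

\begin{remark}\label{sov}
1. Part (i) is the usual definition \cite[Section 1.7]{TV}. Allowing words
expresses that the two dualities agree as tensor functors. The definition in
\cite{FS} leaves this compatibility implicit; it is used there for the
multiplicativity of traces and in the proof of Proposition 5.18.

2. The traces are cyclic, they can be computed on a word with the nested duality
morphisms, and $\trl f=\trr f^\vee$ \cite[Chapter 2]{TV}.

3. In \cite{FS} the indicator of a haploid algebra is introduced by
$\tilde\Phi\Phi^{-1}=\nu_A\,\id$, which agrees with (iii).

4. From \eqref{frob} and a duality axiom one reads off
\begin{equation}\label{bA}
 b_A=(A\ot\Phi)\Delta\eta,\qquad \tilde b_A=(\tilde\Phi\ot A)\Delta\eta,\qquad
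 \tilde d_A(A\ot\tilde\Phi)=\epsilon m .
\end{equation}
So if $A$ is special and $\nu_A=1$, then
$\dim A:=\tilde d_Ab_A=\epsilon m\Delta\eta=\beta_A\beta_I$ is invertible.
\end{remark}

That duals pass to retracts is folklore. We need the following form.

\begin{lemma}\label{retract}
Let $\mathcal D$ be a tensor category in which idempotents split. For each object
$M$ let $i\colon M\to P_M$ and $p\colon P_M\to M$ be given with $pi=\id_M$.

{\rm(i)} If every $P_M$ has a right (left) dual, then so has every $M$.

{\rm(ii)} Suppose that every $P_M$ is equipped with a right and a left dual on the
same object, and that the two transposes of every morphism between words in the
$P_M$ agree. Then $\mathcal D$ is sovereign, and each trace of $f\in\End(M)$
equals the corresponding trace of $ifp$, formed with the given duals of $P_M$.
\end{lemma}

\begin{proof}
(i) Write $P=P_M$. Split the idempotent $(ip)^\vee$ as $jq$ with
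$qj=\id_{M^\vee}$, and put $b_M=(p\ot q)b_P$ and $d_M=d_P(j\ot i)$. The
composites in the two duality axioms are $p(ip)i=\id_M$ and
$q(ip)^\vee j=\id_{M^\vee}$. Left duals are treated symmetrically.

(ii) Since $\ld{(ip)}=(ip)^\vee$, the same splitting serves on both sides, with
$\tilde b_M=(q\ot p)\tilde b_P$ and $\tilde d_M=\tilde d_P(i\ot j)$. These four
formulas persist for words, with $i,p,j,q$ replaced by their tensor products.
Substituting them gives, for $f\colon W\to V$,
\[ f^\vee=q_W\,(i_Vfp_W)^\vee\,j_V=q_W\,\ld{(i_Vfp_W)}\,j_V=\ld f . \]
For $f\in\End(M)$ we get
$\trr f=\tilde d_P(ifp\ot(ip)^\vee)b_P=\trr(ifp\,ip)=\trr(ifp)$, and likewise on
the left.
\end{proof}

\section{Induced modules}

\begin{definition}
$\CA$ is the category of left $A$-modules $(M,\rho_M)$ in $\C$, with morphism
sets $\Hom_A$. The \emph{restriction functor} $\G\colon\CA\to\C$ forgets the
action. The \emph{induction functor} is given by $\F X=(A\ot X,\,m\ot X)$ and
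$\F f=A\ot f$.
\end{definition}

We omit $\G$ where no confusion can arise. Every module morphism
$\varphi\colon\F X\to M$ has the form
\begin{equation}\label{free}
 \varphi=\rho_M(A\ot f)\qquad\text{for a unique }f\colon X\to M,
\end{equation}
namely $f=\varphi(\eta\ot X)$. Thus $\F$ is left adjoint to $\G$. The next lemma
is the familiar Frobenius reciprocity, together with Maschke's argument.

\begin{lemma}\label{adj}
If $A$ is Frobenius, then $\F$ is also right adjoint to $\G$. If $A$ is special
Frobenius, then every module $M$ is a retract of $\F\G M$, naturally in $M$.
\end{lemma}

\begin{proof}
Put $\sigma_M=(A\ot\rho_M)(\Delta\eta\ot M)\colon M\to\F\G M$. This is natural in
$M$. It is a module morphism, since by \eqref{frob} both $\sigma_M\rho_M$ and
$(m\ot M)(A\ot\sigma_M)$ equal $(A\ot\rho_M)(\Delta\ot M)$. We have
$\sigma_{\F X}=\Delta\ot X$, so the counit axioms give
$(\epsilon\ot M)\sigma_M=\id$ and $\F(\epsilon\ot X)\sigma_{\F X}=\id$. These are
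the triangle identities of the asserted adjunction. If $A$ is special, then
$\rho_M\sigma_M=\beta_A\ot M$ is invertible.
\end{proof}

\section{Structures on the module category}

\subsection{Abelianness}

\begin{proposition}\label{abelian}
If $A$ is Frobenius, then $\CA$ is abelian, and $\F$ and $\G$ are exact.
\end{proposition}

\begin{proof}
By Lemma \ref{adj} the functor $A\ot-=\G\F$ is adjoint to itself, hence exact.
Let $f\colon M\to N$ be a module morphism, with kernel $\kappa$ and cokernel
$\gamma$ in $\C$. Then $\rho_M(A\ot\kappa)$ factors through $\kappa$, and
$\gamma\rho_N$ factors through the cokernel $A\ot\gamma$ of $A\ot f$. Since
$\kappa$ is monic and $A\ot\gamma$ and $A\ot A\ot\gamma$ are epic, the resulting
morphisms are actions, and they make $\kappa$ and $\gamma$ a kernel and a cokernel
in $\CA$. Finite direct sums are also formed in $\C$. The canonical morphism from
the coimage to the image of $f$ is invertible in $\C$, hence in $\CA$. Exactness
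of $\F$ and $\G$ follows from Lemma \ref{adj}.
\end{proof}

\subsection{Tensoriality}

In this subsection $A$ is swap-commutative. For a module $N$ and objects $X,Y$,
the swap axioms say that $(X\ot\rho_N\ot Y)(c_X^{-1}\ot N\ot Y)$ is an action of
$A$ on $X\ot N\ot Y$, natural in $X$, $N$ and $Y$. A product
$M_1\ot\dots\ot M_n$ of modules thus carries $n$ actions
$\lambda_1,\dots,\lambda_n$, one from each factor.

\begin{definition}
The \emph{tensor product} $\pi\colon M\ot N\to M\oA N$ of two modules is the
cokernel of $\delta_{M,N}=\lambda_1-\lambda_2\colon A\ot M\ot N\to M\ot N$.
\end{definition}

Composing $\delta_{M,N}$ with the isomorphism $c_M\ot N$ gives
$r_M\ot N-M\ot\rho_N$, where $r_M=\rho_Mc_M$. So this is the tensor product of
\cite{FS}. Call a cokernel $g$ of $\delta$ \emph{split} if there are $t,h$ with
$gt=\id$ and $\delta h=\pm(\id-tg)$. Together with $g\delta=0$ these equations
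imply the universal property, so every additive functor preserves split cokernels.

\begin{lemma}\label{split}
{\rm(i)} The module morphisms $\rho_N\colon A\ot N\to N$ and
$r_M\colon M\ot A\to M$ are split cokernels of $\delta_{A,N}$ and $\delta_{M,A}$.

{\rm(ii)} If $\ot$ is right exact in each variable, or if $A$ is special
Frobenius, then
\begin{equation}\label{E}
 X\ot\pi\ot Y\ \text{ is a cokernel of }\ X\ot\delta_{M,N}\ot Y
 \quad\text{for all }X,Y,M,N .
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $\rho_N\delta_{A,N}=\rho_N((m-mc_A^{-1})\ot N)=0$. For $t=\eta\ot N$
and $h=A\ot\eta\ot N$ we get $\rho_Nt=\id$, $\lambda_1h=\id$ and, by naturality
of the swap, $\lambda_2h=t\rho_N$. On $M\ot A$ the swap axioms give
\[ r_M\lambda_1=\rho_M(mc_A\ot M)(A\ot c_M),\qquad
   r_M\lambda_2=\rho_M(m\ot M)(A\ot c_M), \]
and both equal $\rho_M(A\ot r_M)$. For $t=M\ot\eta$ and $h=c_M\ot\eta$ we get
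$r_Mt=\id$, $\lambda_1h=tr_M$ and $\lambda_2h=\id$.

(ii) The first case is clear. In the second, the comparison morphism
\[ \Coker(X\ot\delta_{M,N}\ot Y)\longrightarrow X\ot(M\oA N)\ot Y \]
is natural in the module $N$. By (i) it is invertible for $N=\F Z$, since
$\delta_{M,\F Z}=\delta_{M,A}\ot Z$. By Lemma \ref{adj} it is therefore
invertible for all $N$.
\end{proof}

Associativity will follow from the usual universal property of multilinear maps;
see \cite{Se} for a general framework.

\begin{proposition}\label{tensor}
If \eqref{E} holds, then $\CA$ is a tensor category with unit $A$, and $\F$ is a
tensor functor.
\end{proposition}

\begin{proof}
By \eqref{E}, each $X\ot\pi\ot Y$ is epic. We use this throughout.

(i) \emph{The action.} Since $\pi\lambda_1=\pi\lambda_2$ and both $\lambda_i$ are
actions,
\[ \pi\lambda_1(A\ot\lambda_1)=\pi\lambda_1(m\ot M\ot N)
   =\pi\lambda_2(A\ot\lambda_2)=\pi\lambda_1(A\ot\lambda_2). \]
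By \eqref{E} there is a unique $\rho$ with $\rho(A\ot\pi)=\pi\lambda_1$, and it
is an action on $M\oA N$. Thus $\pi$ is a module morphism for both $\lambda_1$
and $\lambda_2$. A morphism out of $M\oA N$ is a module morphism as soon as its
composite with $\pi$ is one. In particular $\oA$ is a bifunctor on $\CA$.

(ii) \emph{Associativity.} On $M\ot N\ot P$, the morphism $\pi\ot P$ is the
coequalizer of $\lambda_1$ and $\lambda_2$, by \eqref{E}. It intertwines
$\lambda_2$ and $\lambda_3$ with the two actions on $(M\oA N)\ot P$. Hence
$(M\oA N)\oA P$ is the universal quotient of $M\ot N\ot P$ on which
$\lambda_1,\lambda_2,\lambda_3$ agree. Starting from $M\ot\pi$, one finds the same
description of $M\oA(N\oA P)$. This gives a natural isomorphism of modules that
commutes with the projections. The pentagon commutes because its five arrows
commute with the epimorphisms from $M\ot N\ot P\ot Q$.

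(iii) \emph{The unit.} By Lemma \ref{split}, $\rho_N$ and $r_M$ induce natural
module isomorphisms $A\oA N\cong N$ and $M\oA A\cong M$. The triangle axiom is the
defining relation $\pi(r_M\ot N)=\pi(M\ot\rho_N)$.

(iv) \emph{Induction.} In the same way $r_M\ot Y$ induces a natural module
isomorphism
\begin{equation}\label{J}
 M\oA\F Y\cong M\ot Y ,
\end{equation}
with inverse $\pi(M\ot\eta\ot Y)$. For $M=\F X$ this reads
$\F X\oA\F Y\cong\F(X\ot Y)$. Both resulting morphisms from $\F(X\ot Y\ot Z)$ to
the triple product are $A\ot X\ot\eta\ot Y\ot\eta\ot Z$ followed by the
projection. For $Y=I$, and for $X=I$ because $r_A=m$, the isomorphism is the unit
constraint.
\end{proof}

From now on we suppress the constraints of $\CA$ and of $\F$. Naturality of
\eqref{J} then says that
\begin{equation}\label{whisker}
 \varphi\oA\F g=\varphi\ot g
 \qquad\text{for }\varphi\in\Hom_A(\F X,\F X'),\ g\in\Hom(Y,Y').
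\end{equation}

\subsection{Dualities}

In this subsection $A$ is swap-commutative and special Frobenius. Then $\CA$ is an
abelian tensor category, and each module is a retract of an induced one.

\begin{proposition}\label{dual}
If $\C$ has a right (left) duality, then so has $\CA$, and $\F$ preserves duals.
The product $\oA$ is exact in each variable in which $\ot$ is exact.
\end{proposition}

\begin{proof}
A tensor functor preserves duals, so Lemma \ref{retract}(i) applies with
$P_M=\F\G M$. By Lemma \ref{adj} and \eqref{J}, $M\oA N$ is a retract of $M\ot N$,
naturally in both variables. A retract of an exact functor is exact.
\end{proof}

We come to the main step. Write $\mu\colon\F A\to\F I$ for the product $m$,
regarded as a morphism from $\F A$ to the tensor unit of $\CA$. By \eqref{free}
and \eqref{whisker}, every morphism between induced modules has the form
\begin{equation}\label{gen}
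 \varphi=(\mu\oA\F Y)\,\F f\colon\ \F X\to\F Y
 \qquad\text{with }f\colon X\to A\ot Y .
\end{equation}

\begin{proposition}\label{sovereign}
If $\C$ is sovereign and $\nu_A=1$, then $\CA$ is sovereign.
\end{proposition}

\begin{proof}
Give $\F X$ the two-sided dual $\F(X^\vee)$ by applying $\F$ to the four duality
morphisms. By Lemma \ref{retract}(ii) it suffices to show that the two transposes
of every morphism between words in induced modules agree. This property is stable
under composition and tensor products, and it holds for each $\F f$. By
\eqref{gen} we need only check it for $\mu$.

The object $B=\F A$ is a special Frobenius algebra in $\CA$, being the image of
one under a tensor functor. By \eqref{whisker} and the algebra axioms,
\[ \mu\,\F m=m(A\ot m)=m(m\ot A)=\mu\oA\mu,\qquad \mu\,\F\eta=\id . \]
So Lemma \ref{char} applies to $\mu$ and gives
\[ (\mu\oA B)\,\F(\Delta\eta)=(B\oA\mu)\,\F(\Delta\eta)=:s . \]
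Using \eqref{bA} we conclude that
\begin{equation}\label{mu}
\begin{aligned}
 \mu^\vee&=(\mu\oA B^\vee)\,\F b_A=\F\Phi\circ s,\\
 \ld\mu&=(B^\vee\oA\mu)\,\F\tilde b_A=\F\tilde\Phi\circ s .
\end{aligned}
\end{equation}
These agree because $\Phi=\tilde\Phi$.
\end{proof}

\begin{remark}
By \eqref{whisker} and \eqref{frob}, the morphism $s$ is just $\Delta$. Composing
\eqref{mu} with $\epsilon\ot A^\vee$ thus returns $\Phi$ and $\tilde\Phi$. So the
condition $\nu_A=1$ is also necessary for the dualities induced by $\F$ to be part
of a sovereign structure. In this instance Lemma \ref{char} takes the place of the
cocommutativity statement in \cite[Lemma 3.3]{FS} and its counterpart in \cite{KO}.
\end{remark}

\begin{lemma}\label{Gdual}
If $\C$ has a left duality, then $\G(\ld M)\cong\ld{(\G M)}$, naturally in $M$.
The same holds for a right duality.
\end{lemma}

\begin{proof}
The two adjunctions between $\F$ and $\G$ and \eqref{J} give natural bijections
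\begin{align*}
 \Hom(X,\G(\ld M))&\cong\Hom_A(\F X,\ld M)\cong\Hom_A(M\oA\F X,\F I)\\
 &\cong\Hom(\G M\ot X,I)\cong\Hom(X,\ld{(\G M)}).
\end{align*}
Now apply Yoneda's lemma. For right duals use $\F X\oA M\cong X\ot M$ instead of
\eqref{J}. This follows from Lemma \ref{split}(i), because $c_X\colon X\ot A\to\F X$
is a module isomorphism and
$\delta_{X\ot A,M}=(X\ot\delta_{A,M})(c_X^{-1}\ot A\ot M)$.
\end{proof}

If $A$ is haploid, then by \eqref{free} and Remark \ref{basic}.2 the functor $\F$
identifies $k$ with the ground ring $\End_A(A)$ of $\CA$. We denote the traces of
$\CA$ by $\Trl$ and $\Trr$.

\begin{proposition}\label{spherical}
Let $\C$ be sovereign and $A$ haploid with $\nu_A=1$. Then for
$\varphi\in\End_A(M)$,
\begin{equation}\label{trace}
 \Trl\varphi=\trl(\G\varphi)/\dim A,\qquad \Trr\varphi=\trr(\G\varphi)/\dim A .
\end{equation}
In particular, if $\C$ is spherical, then so is $\CA$.
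\end{proposition}

\begin{proof}
Passing from $\varphi$ to $i\varphi p$ changes neither side of the second formula,
by Lemma \ref{retract}(ii) and cyclicity in $\C$. So let $\varphi\in\End_A(\F X)$,
with the duals induced by $\F$, and put $\xi=\Trr\varphi\in k$. By
\eqref{whisker},
\[ A\ot\xi=(A\ot\tilde d_X)(\varphi\ot X^\vee)(A\ot b_X). \]
Taking the right trace in $\C$ gives $\xi\dim A=\trr(\G\varphi)$, by Remarks
\ref{basic}.3 and \ref{sov}.2. The scalar $\dim A$ is invertible by Remark
\ref{sov}.4. This proves the second formula for all modules. The first is the
second applied to $\varphi^\vee$, since $\G(\varphi^\vee)$ is conjugate to
$(\G\varphi)^\vee$ by Lemma \ref{Gdual}.
\end{proof}

\subsection{Semisimplicity}

Following \cite{FS}, we call an abelian category \emph{semisimple} if all its
objects are projective. No swap is needed in this subsection.

\begin{proposition}\label{semisimple}
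If $\C$ is semisimple and $A$ is special Frobenius, then $\CA$ is semisimple.
\end{proposition}

\begin{proof}
The functor $\Hom_A(\F X,-)\cong\Hom(X,\G-)$ is exact, so induced modules are
projective. By Lemma \ref{adj} every module is a retract of one of them.
\end{proof}

\section{What the boundary category inherits}

The propositions of section 5 together give the theorem of Fuchs and Schweigert.

\begin{theorem}\label{main}
Let $\C$ be a strict abelian tensor category with biadditive tensor product, and
let $A$ be an algebra in $\C$. If $\C$ has the structure named in a row of the
following table and $A$ has the properties marked in that row, then $\CA$ has that
structure too.
\begin{center}\upshape
\begin{tabular}{lccccc}
 & Frobenius & special & swap-comm. & $\nu_A=1$ & haploid\\ \hline
abelianness        & $+$ &     &     &     &     \\
semisimplicity     & $+$ & $+$ &     &     &     \\
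tensor product     & $*$ & $*$ & $+$ &     &     \\
right/left duality & $+$ & $+$ & $+$ &     &     \\
sovereignty        & $+$ & $+$ & $+$ & $+$ &     \\
sphericity         & $+$ & $+$ & $+$ & $+$ & $+$
\end{tabular}
\end{center}
The entries $*$ are not needed if $\ot$ is right exact in each variable.

In the last four rows $\F$ is a tensor functor. In the last three, $\F$ and $\G$
preserve duals, and $\oA$ is exact in each variable in which $\ot$ is. If $\C$ is
sovereign and $A$ has all five properties, then the traces of $\CA$ are given by
\eqref{trace}.
\end{theorem}

\begin{remark}
1. The first and fifth rows assume less than the table in \cite{FS}, which also
asks for specialness and for haploidity, respectively. The only added hypothesis
is the alternative marked $*$. The next section shows that the third row is false
without it. It costs nothing in the rows below, where $A$ is special Frobenius.

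2. If $\C$ is autonomous, then tensoring with an object has adjoints on both
sides, so $\ot$ is exact in each variable. Under the hypotheses of the fourth row
the same is then true of $\oA$, and the Grothendieck group of $\CA$ is a ring.

3. Taking $\varphi=\id_M$ in \eqref{trace} gives the formula $\dim M/\dim A$ for
the boundary entropy of $M$.

4. The proof contains no formula for the action on a dual object, and no check
that an evaluation or coevaluation is balanced or linear. The comparison of the two
dual actions on every module is replaced by the single identity \eqref{mu}. The
swap does not appear in the proof of Proposition \ref{sovereign}, and of the two
trace formulas only one has to be computed.
\end{remark}

\section{The dual numbers}

Proposition 5.9 of \cite{FS} asserts that $\oA$ makes $\CA$ a tensor category for
every swap-commutative $A$, with no exactness assumption on $\ot$. The following
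counterexample is an instance of the known failure of associativity for cotensor
products \cite{GP}.

Let $\C$ be a strict model of the opposite of the category of finitely generated
abelian groups, with the tensor product $\ot_{\mathbb Z}$. It is abelian and
symmetric, and $\ot$ is biadditive. The algebra of dual numbers $A=I\oplus Ix$,
$x^2=0$, is commutative. The symmetry is a swap for it, also in the stronger sense
of \cite{FS}. A module is a group with an endomorphism $x$ of square zero. Since
cokernels in $\C$ are kernels of group homomorphisms, $M\oA N$ is the kernel of
$x\ot1-1\ot x$ on $M\ot_{\mathbb Z}N$.

Take $M=\mathbb Z^2$ with $x(a,b)=(0,2a)$, and $N=\mathbb Z$ and $P=\mathbb Z/2$
with $x=0$. Then $M\oA N\cong\mathbb Z$ and $N\oA P\cong\mathbb Z/2$. On these two
groups the only endomorphism of square zero is $0$, so their module structures are
forced. As $x$ vanishes on $M\ot_{\mathbb Z}\mathbb Z/2$, we find
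\[ (M\oA N)\oA P\cong\mathbb Z/2,\qquad M\oA(N\oA P)\cong(\mathbb Z/2)^2 . \]
Hence there is no associativity constraint for $\oA$.

\section{NIM-reps}

The application in \cite[Proposition 9.2]{FS} now follows in the usual way. Let
$k$ be a field. Let $\C$ be $k$-linear, sovereign and semisimple, with
finite-dimensional morphism spaces and finitely many simple objects up to
isomorphism. Let $A$ be swap-commutative and special Frobenius. We assume that
$\End_A(M)=k$ for every simple module $M$. This is automatic if $k$ is
algebraically closed. It is tacit in \cite{FS}, and it is equivalent to the
condition $R(I)=1$ below.

\begin{proposition}
The matrices
\begin{align*}
 R(X)_M^N&=\dim_k\Hom_A(\F X\oA M,N),\\
 \tilde R(X)_M^N&=\dim_k\Hom_A(M\oA\F X,N),
\end{align*}
indexed by the isomorphism classes of simple modules, form a right and a left
representation of the Grothendieck ring of $\C$ by finite matrices of non-negative
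integers. They satisfy $R(I)=\tilde R(I)=1$, $R(X^\vee)=R(X)^{\mathrm t}$ and
$\tilde R(X^\vee)=\tilde R(X)^{\mathrm t}$.
\end{proposition}

\begin{proof}
By Proposition \ref{semisimple} and finite-dimensionality, every module is a
finite direct sum of simple ones. By Lemma \ref{adj} each simple module is a
summand of $\F X$ for some simple $X$, so there are finitely many. The entries of
$R(X)$ and $\tilde R(X)$ are the multiplicities of the simple summands of
$\F X\oA M$ and $M\oA\F X$. The representation properties hold because $\F$ is an
additive tensor functor. Tensoring with $\F(X^\vee)$ is adjoint to tensoring with
$\F X$ on the same side, and this transposes the matrices.
\end{proof}

\end{document}
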